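# Morse theory for WDC sets: a product formula without stratifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commaret proved that a Morse function on an offset of a compact set, taken at a regular value of the distance function, attaches one cell per critical point. We extend Morse theory to all compact WDC sets. This class contains those offsets, sets of positive reach, polyhedra, and domains bounded by graphs of differences of convex functions. For almost every linear perturbation of any $C^2$ function, the sublevel sets are built by attaching finitely many cells at finitely many critical points. The Morse datum at a point of index $\lambda$ is the $\lambda$-fold suspension of a normal datum that does not depend on the function. We also prove a pointwise one-cell theorem for Lipschitz domains which contains Commaret's theorem.

## 1. Introduction

Let $X\subset\mathbb R^d$ be compact, let $f$ be a $C^2$ function, and put $X_c=X\cap\{f\le c\}$.

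### Previous results

- Fu [Fu] treated sets of positive reach. A nondegenerate critical point of index $\lambda$ attaches one $\lambda$-cell.
- Commaret [Co, Theorem 1.1] treated offsets $X=\{d_Y\le\varepsilon\}$, where $Y$ is compact and $\varepsilon>0$ is a regular value of $d_Y$. A nondegenerate critical point attaches one cell of dimension $\lambda+m$, where $m$ is the number of infinite principal curvatures.
- Goresky and MacPherson [GM] treated Whitney stratified sets. There the Morse data are the product of tangential and normal data.

The first two results use a one-sided curvature bound, and the third uses a stratification. Neither tool is available for the *WDC sets* of Pokorný and Rataj [PR], whose convex and concave edges may both be dense in the boundary. This class contains the sets of Fu and Commaret, and it is closed under finite unions and intersections in general position [FPR].

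For WDC sets, the normal cycle computes the Euler characteristic of almost every half-space section [PR], and the normal bundle has finite Minkowski content [FPR]. Recently Cohen-Steiner and Commaret [CC] approximated WDC sets by smooth domains whose normal cycles have bounded mass. This yields finite persistence diagrams for almost all height functions. I know of no earlier result for this class that relates the topological change at a critical point to the index of a Hessian, beyond Euler characteristics.

### Definitions

We write $\partial$ for the Clarke subdifferential. We use its closed graph and its sum, product and chain rules freely [Cl]. A point $y$ is *critical* for a Lipschitz function $F$ if $0\in\partial F(y)$. A function is *DC* if it is locally a difference of convex functions.

An *aura* of $X$ consists of a bounded open set $U\supset X$ and a Lipschitz function $\varphi\ge0$, defined near $\overline U$, such that
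$$\varphi^{-1}(0)=X,\qquad |\xi|\ge2\quad\text{for } y\notin X,\ \xi\in\partial\varphi(y).$$
The set $X$ is *WDC* if it has a DC aura. The constant 2 is a normalization. Fix a DC aura and put
$$N=\{(x,\xi):x\in X,\ \xi\in|\xi|\,\partial\varphi(x)\}.$$
This is the cone over the normal bundle $\operatorname{nor}_1\varphi$ of [FPR], together with $X\times\{0\}$.

Call $p\in N$ *regular* if the approximate tangent cone $\operatorname{Tan}^d(\mathcal H^d\llcorner N,p)$ of [Fe, 3.2.16] is a Lagrangian subspace of $\mathbb R^d\times\mathbb R^d$. Every Lagrangian subspace has the form
$$\{(u,\mathrm{II}\,u+w):u\in T,\ w\in T^\perp\}\tag{1}$$
for a unique subspace $T$ and a unique symmetric operator $\mathrm{II}$ on $T$.

A point $x$ is *critical for $f|_X$* if $p(x)=(x,-\nabla f(x))\in N$. It is a *regular critical point* if $p(x)$ is regular. Its *Hessian* is then the form $D^2f(x)|_T+\mathrm{II}$, and $\lambda(x)$ denotes the index of this form. This is the Hessian of Fu and Commaret, written on the cone bundle.

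Let $P=\sum p_kt^k\in\mathbb N[t]$, where $0\in\mathbb N$. We say that $B$ is *obtained from $A\subset B$ by attaching cells counted by $P$* if the inclusion extends to a homotopy equivalence $A'\to B$, where $A'$ results from $A$ by successive cell attachments, $p_k$ of them in dimension $k$. By the gluing lemmas [Mi, §3], this notion is invariant under deformation retractions of pairs, and the counts add along $A\subset B\subset C$. If $A=\emptyset$, then $B$ has the homotopy type of a CW complex with these cells.

### New results

**Theorem 1.** *Let $X$ be a compact WDC set with a fixed DC aura. To each regular $p=(x,\xi)\in N$ one can assign a pointed homotopy type $\mathcal N_p$ and a polynomial $P_p\in\mathbb N[t]$, both invariant under positive scaling of $\xi$, with the following property.*

*For every $f_0\in C^2(\mathbb R^d)$ and almost every $v\in\mathbb R^d$, the function $f(x)=f_0(x)-v\cdot x$ satisfies:*

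1. *$f|_X$ has finitely many critical points, and the regular ones have nondegenerate Hessian.*
2. *For all $a<b$ outside a finite set, $X_b$ is obtained from $X_a$ by attaching cells counted by*
$$\sum_{a<f(x)<b}t^{\lambda(x)}P_{p(x)}.$$
*In particular, $X_b$ has the homotopy type of a finite CW complex.*
3. *For every $c$ and all small $\eta>0$,*
$$X_{c+\eta}/X_{c-\eta}\simeq\bigvee_{f(x)=c}\Sigma^{\lambda(x)}\mathcal N_{p(x)}.$$

*The sum and the wedge run over the regular critical points only.*

The cases $f_0=0$ and $f_0=|x|^2/2$ cover almost every height function and the squared distance from almost every point. The theorems of Fu and Commaret have this form with $P_p=1$ and $P_p=t^m$ respectively.

One cell cannot suffice in general. Let $X$ be a union of $k$ segments going down from a common apex. For an open set of height functions, $k$ components merge at the apex, which requires at least $k-1$ cells.

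The second theorem is pointwise. Let $X$ be a compact Lipschitz domain, that is, locally the epigraph of a Lipschitz function in suitable orthonormal coordinates. Let $N^C$ be its bundle of Clarke normal cones, and define critical points using $N^C$. Following [Fu, Co], call a critical point $x\in\partial X$ *nondegenerate* if $\nabla f(x)\ne0$, the ordinary tangent cone of $N^C$ at $p(x)$ is a Lagrangian subspace (1), and the Hessian is nondegenerate. Put $m(x)=d-1-\dim T$. At interior points, nondegeneracy and index have their usual meaning.

**Theorem 2.** *Let $X$ be a compact Lipschitz domain and $f\in C^2(\mathbb R^d)$. Suppose that all critical points of $f|_X$ are nondegenerate, and that each boundary critical point $x$ satisfies one of the following:*

- *(i) $m(x)=0$;*
- *(ii) near $x$, the set $X$ is the epigraph of a semiconvex function;*
- *(iii) near $x$, the set $X$ is the epigraph of a semiconcave function.*

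*Then there are finitely many critical points. For noncritical values $a<b$, the set $X_b$ is obtained from $X_a$ by attaching one cell for each critical point with $a<f(x)<b$. The cell has dimension $\lambda(x)+m(x)$ in case (iii), and $\lambda(x)$ otherwise.*

An offset at a regular value is a Lipschitz domain whose normal cones in the sense of [Co] are its Clarke normal cones [Co, §2.5]. Each boundary point lies on an $\varepsilon$-ball contained in $X$, so (iii) holds everywhere. Thus Theorem 2 contains [Co, Theorem 1.1]. It needs no curvature bound away from the critical points, and none at all in case (i).

Theorem 1 is a statement about almost every $v$. I do not claim that $P_p$ is minimal or independent of the aura.

### Method

We replace $f|_X$ by the exact penalization $f+K\varphi$, a standard device [Cl]. The main step (§4) determines the effect of subtracting the square of a linear form from a Lipschitz function. It uses an auxiliary variable, as in the theory of generating functions. The proof does not require $N$ to be rectifiable or its tangent planes to be Lagrangian. Instead we show that, generically, the points where either property fails carry no topology.

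## 2. Local Morse data

A *germ* is a Lipschitz function $F$ near $0\in\mathbb R^n$ that has no critical point in some punctured neighbourhood of $0$. The origin may or may not be critical. Germs at other points are defined by translation. A *Morse point* is a critical point near which the function is $C^2$, with nondegenerate Hessian. We write $(F\oplus Q)(y,s)=F(y)+Q(s)$, and $B_\rho$ for the open ball of radius $\rho$ about $0$.

**The Conley index.** A *descent field* for a germ $F$ is a smooth vector field $V$ with $V(0)=0$ and $\xi\cdot V(y)<0$ for all $y\ne0$ and $\xi\in\partial F(y)$. To construct one, use a partition of unity away from $0$, and multiply by a function that is positive away from $0$ and sufficiently flat at $0$.

The function $F$ decreases strictly along nonconstant orbits, so $\{0\}$ is an isolated invariant set. Let $h(F)$ be its Conley index. Descent fields form a convex set, so by continuation $h(F)$ does not depend on $V$. We use the standard facts that the index is the pointed homotopy type of the quotient of any index pair, and that it takes products to smash products and disjoint unions to wedges [Cn].

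**Cell polynomials.** A *$\rho$-surgery* on $F$ is a Lipschitz function $G$ on $B_\rho$ such that $|G-F|<\rho$ and $G-F$ has compact support in $B_\rho$.

Let $\mathcal M^\circ(F)$ be the set of $P\in\mathbb N[t]$ with the following property: for every small $\rho$, some $\rho$-surgery has finitely many critical points, all Morse, with $\sum t^{\rm index}=P$. Put
$$\mathcal M(F)=\bigcup_{k\ge0}\mathcal M^\circ\big(F\oplus|s|^2_{\mathbb R^k}\big).$$
This set is unchanged by adding constants, by positive scaling, and by $C^2$ changes of coordinates. The same holds for $h$, with smooth changes of coordinates.

We use three further notions.

- $F$ is *negligible* if $\mathcal M(F)$ contains a multiple of $t^k$ for every $k$. This holds in particular if $0\in\mathcal M(F)$.
- $F\approx G$ means $h(F)=h(G)$ and $\mathcal M(F)=\mathcal M(G)$.
- $F\to G$ means that, for every small $\rho$, some $\rho$-surgery on $F$ has no critical point outside $\{0\}$ and equals $G+\mathrm{const}$ near $0$.

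**Lemma 3.** *Let $F$ and $G$ be germs.*

*(a) If $Q$ is a nondegenerate quadratic form of index $\lambda$, then $h(F\oplus Q)=\Sigma^\lambda h(F)$ and $t^\lambda\mathcal M(F)\subset\mathcal M(F\oplus Q)$. If $\lambda=0$, then $F\oplus Q\approx F$.*

*(b) If $F\to G$, then $h(F)=h(G)$ and $\mathcal M(G)\subset\mathcal M(F)$.*

*Proof.* Fix a small $\rho$ and a cutoff $\chi(s)$ that equals 1 on $B_{\rho/4}$ and is supported in $B_{\rho/2}$. Given a $\rho'$-surgery $\tilde F$ on $F$, extended by $F$, consider
$$F(y)+\chi(s)(\tilde F-F)(y)+Q(s).$$
For small $\rho'$ this is a $\rho$-surgery on $F\oplus Q$, and its $s$-gradient does not vanish where $|s|\ge\rho/4$. Where $|s|<\rho/4$ it equals $\tilde F\oplus Q$.

Hence $t^\lambda\mathcal M^\circ(F)\subset\mathcal M^\circ(F\oplus Q)$, and $F\to G$ implies $F\oplus Q\to G\oplus Q$. Since surgeries can be composed, all the assertions about $\mathcal M$ follow. The formula for $h(F\oplus Q)$ is the product formula for the Conley index.

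Finally, let $F\to G$, and let $(W,W^-)$ be a small index pair for a descent field $V$ of $F$. Perform the surgery in a ball whose closure lies in the interior of $W\setminus W^-$. The new function has a descent field equal to $V$ outside that ball. For this field, $(W,W^-)$ is still an index pair for $\{0\}$. So $h(F)=h(G)$. ∎

Write $F_j\Rightarrow F$ on a closed ball $B$ if the $F_j$ are uniformly Lipschitz and converge uniformly to $F$ near $B$, and every limit of points $(y_j,\xi_j)$ with $y_j\in B$ and $\xi_j\in\partial F_j(y_j)$, along any subsequence, lies in the graph of $\partial F$. Mollifications converge in this sense, because their gradients are averages of nearby gradients of $F$.

**Lemma 4.** *Let $B$ be a closed ball about $0$, and suppose that $F$ has no critical point in $B\setminus\{0\}$. Let $F_j\Rightarrow F$ on $B$. Suppose that the critical points of each $F_j$ in $B$ are Morse and are counted by the same polynomial $P$. Then $P\in\mathcal M(F)$.*

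*Proof.* Take a cutoff $0\le\chi\le1$ that equals 1 on $B_{\rho/4}$ and is supported in $B_{\rho/2}$. Put $G_j=F+\chi(F_j-F)$. Then
$$\partial G_j\subset(1-\chi)\partial F+\chi\,\partial F_j+(F_j-F)\nabla\chi.$$
Since $\partial F$ has convex values, every limit of critical points of $G_j$, or of $F_j$, is critical for $F$. So for large $j$ all these points lie in $B_{\rho/4}$, where $G_j=F_j$. ∎

A germ $F$ *has shells* if there are $c>0$ and $r_j\downarrow0$ such that
$$\operatorname{dist}(0,\partial F(y))\ge cr_j\qquad\text{for } r_j\le|y|\le2r_j.$$

**Lemma 5.** *Let $F$ have shells with constant $c$. Let $\gamma$ be $C^2$, with $\nabla\gamma(0)=0$ and $\|D^2\gamma(0)\|<c/6$. If $F+\gamma$ is a germ, then $F\to F+\gamma$ and $F+\gamma\to F$. Hence $F\approx F+\gamma$.*

*Proof.* Assume $\gamma(0)=0$. Let $0\le\chi_j\le1$ equal 1 on $B_{r_j}$ and be supported in $B_{2r_j}$, with $|\nabla\chi_j|\le2/r_j$. For large $j$, the gradients of $\chi_j\gamma$ and $(1-\chi_j)\gamma$ have norm less than $cr_j$ on the shell. So $F+\chi_j\gamma$ and $F+(1-\chi_j)\gamma$ are the required surgeries. ∎

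## 3. From germs to sublevel sets

**Lemma 6.** *Let $F$ be locally Lipschitz on an open subset of $\mathbb R^n$, and let $a<b$ be noncritical values. Suppose that $\{F\le b\}$ is compact and that $F^{-1}[a,b]$ contains finitely many critical points $x_i$. Let $F_i$ be the germ at $x_i$.*

*(a) For each $i$, suppose that either $P_i\in\mathcal M(F_i)$, or $F_i$ is negligible and $P_i=0$. Then $\{F\le b\}$ is obtained from $\{F\le a\}$ by attaching cells counted by $\sum P_i$.*

*(b) If all the $x_i$ lie on one level, then $\{F\le b\}/\{F\le a\}\simeq\bigvee h(F_i)$. The terms with $F_i$ negligible are trivial.*

*Proof.* Near $F^{-1}[a,b]$, take a smooth field that vanishes at the $x_i$ and satisfies the descent inequality elsewhere. Its flow gives the usual deformation retraction between two sublevel sets with no critical value between them. It also shows that sublevel sets at noncritical values are Euclidean neighbourhood retracts. In case (b), the two sublevel sets form an index pair for the finite set $\{x_i\}$, which gives the wedge formula.

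Now add to $F$ small multiples of bump functions that are constant near the $x_i$. This separates the critical values without changing the critical points, the germs up to constants, or the two sublevel sets. For the remaining assertions we may therefore assume that there is one critical point $x_1$.

Let $P\in\mathcal M(F_1)$. The sublevel sets of $F\oplus|s|^2$ deformation retract compatibly onto those of $F$, so we may assume $P\in\mathcal M^\circ(F_1)$. A small surgery leaves the sublevel sets at $a$ and $b$ unchanged and replaces $x_1$ by Morse points counted by $P$. By Lemma 5 we may take the new function to be quadratic near these points. Milnor's proof of cell attachment [Mi, Theorem 3.2] now applies, since it uses only a Morse chart and the deformation retraction above. This proves (a) when $P_1\in\mathcal M(F_1)$.

If $F_1$ is negligible, it follows that the pair of sublevel sets is $k$-connected for every $k$. An inclusion of compact ANRs is a cofibration, and by Whitehead's theorem this one is a homotopy equivalence. So no cell is needed, and $h(F_1)$ is trivial. ∎

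**Lemma 7.** *Let $\varphi$ be an aura of $X$ and $f\in C^2(\mathbb R^d)$. For large $K$, all critical points of $F=f+K\varphi$ in $U$ lie in $X$. Moreover, for $c\le\max_Xf+1$ the sets $\{F\le c\}\subset U$ are compact, and a single deformation retracts each of them onto $X_c$.*

*Proof.* Take $K>\max_{\overline U}|\nabla f|$ so large that $F>\max_Xf+1$ on $\partial U$. This gives the first assertion and compactness.

A partition of unity gives a smooth field $V$ on $U\setminus X$ with $|V|\le1$ and $\xi\cdot V\le-1$ for all $\xi\in\partial\varphi$. Along its flow $F$ decreases, and $\varphi$ decreases at rate at least 1. The orbit of $y\in\{F\le c\}$ therefore reaches $X$, within time and length at most $\varphi(y)$. Applying this bound to the tails of orbits shows that the flow, stopped on reaching $X$, is continuous. (This is the approximate flow of [Co, §2.4].) ∎

For $y\in X$ we have $0\in\partial\varphi(y)$, so the sets $K\partial\varphi(y)$ increase with $K$.

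Call a $C^2$ function $g$ *firm at $x\in X$* if $g+K\varphi$ is a germ with shells at $x$ for every $K>|\nabla g(x)|/2$. It suffices to check this for arbitrarily large $K$. Indeed, lowering $K$ shrinks the subdifferential at points of $X$. At points $y\notin X$ near $x$, all subgradients have norm at least $2K-|\nabla g(y)|$, which is bounded away from zero.

**Lemma 8.** *If $g$ is firm at $x$, then $g+K\varphi\approx g+K'\varphi$ at $x$ for all $K,K'>|\nabla g(x)|/2$.*

*Proof.* Take a cutoff $0\le\chi\le1$ with small support, equal to 1 near $x$. Take a smooth function $\beta:[0,\infty)\to[0,\delta]$ with $0\le\beta'\le1$ and $\beta(s)=s$ near $0$. Put
$$G=g+K\varphi+(K'-K)\chi\,\beta(\varphi).$$
Then
$$\partial G(y)\subset\nabla g(y)+k(y)\,\partial\varphi(y)+(K'-K)\beta(\varphi(y))\nabla\chi(y),$$
where $k(y)$ lies between $K$ and $K'$.

By the observations preceding the lemma, the sets $\nabla g(y)+k\,\partial\varphi(y)$ avoid $0$ for all such $k$ and all $y\ne x$ in a fixed neighbourhood of $x$. By compactness they do so uniformly on $\operatorname{supp}\nabla\chi$. For small $\delta$, therefore, $G$ has no critical point other than $x$ in that neighbourhood. Thus $g+K\varphi\to g+K'\varphi$. Exchange $K$ and $K'$ and apply Lemma 3. ∎

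We denote the common invariants by $h_X(g,x)$ and $\mathcal M_X(g,x)$. Since $ag+K\varphi=a(g+\frac Ka\varphi)$, firmness and both invariants are unchanged when $g$ is multiplied by $a>0$.

## 4. Subtracting a square

The next lemma says that only the sign of one partial derivative, on a few slices, matters.

**Lemma 9.** *Let $F(y)$ be a germ. For $i=0,1$, let $G_i(y,s)=F(y)+g_i(y,s)$ be germs, where $s\in\mathbb R$, the $g_i$ are smooth, and $g_i(y,0)=0$. Fix a small closed ball $B$ about $0$ and a sign $\epsilon=\pm1$. Call $s\ne0$ good for $G_i$ if*
$$\epsilon s\,\partial_sg_i(y,s)>0\quad\text{at every critical point } y\in B\text{ of }G_i(\cdot,s).$$
*If each $G_i$ has arbitrarily small good values of both signs, then $G_0\approx G_1$.*

*Proof.* By symmetry it suffices to prove $G_0\to G_1$. The good values form open sets, because $B$ is compact and $\partial F$ has closed graph.

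Fix a small $\rho$ and a cutoff $\chi(y)$ that equals 1 on $B_{\rho/4}$ and is supported in $B_{\rho/2}$. Choose values $a_0<0<b_0$ that are good for $G_0$, with $\ell=b_0-a_0$ small. Then choose values $a_1\in(a_0/4,0)$ and $b_1\in(0,b_0/4)$ that are good for $G_1$.

Let $\omega(s)$ be a cutoff that equals 1 on $[a_0/4,b_0/4]$, is supported in $[a_0/2,b_0/2]$, and satisfies $|s\omega'|\le10$. Put $g=g_0+\omega(g_1-g_0)$. Since $g_1-g_0=O(|s|)$, we have $|\partial_sg|\le C$ on $B\times[a_0,b_0]$, where $C$ does not depend on these choices.

Choose $\eta>0$ so small that:

- the set $I_0=[a_0,a_0+\eta]\cup[b_0-\eta,b_0]$ is good for $G_0$, and $\omega=0$ near it;
- the set $I_1=[a_1-\eta,a_1]\cup[b_1,b_1+\eta]$ is good for $G_1$, and $\omega=1$ near it.

There is a smooth function $\theta(s)$, supported in $[a_0,b_0]$ and equal to $-(C+1)\ell$ on $[a_1,b_1]$, such that $s\theta'\ge0$ everywhere and $|\theta'|>C$ on
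$$J=[a_0+\eta,a_1-\eta]\cup[b_1+\eta,b_0-\eta].$$
Define
$$G=G_0+\chi(y)\big(\omega(g_1-g_0)+\epsilon\theta\big).$$
For small $\ell$ this is a $\rho$-surgery on $G_0$, and it equals $G_1+\mathrm{const}$ near the origin.

It remains to exclude other critical points with $|y|\le\rho/2$ and $s\in[a_0,b_0]$. On this set $\nabla_y(G-F)=O(\ell)$. So for small $\ell$ there are none with $|y|\ge\rho/4$. Where $|y|<\rho/4$ we have $G=F+g+\epsilon\theta$, and there are three cases.

- If $s\in(a_1,b_1)$, then $G=G_1+\mathrm{const}$, so only the origin can be critical.
- If $s\in J$, then $\partial_sG\ne0$.
- If $s\in I_i$ and $(y,s)$ is critical, then $y$ is critical for $G_i(\cdot,s)$. Hence $\epsilon s\,\partial_sG=\epsilon s\,\partial_sg_i+s\theta'>0$, a contradiction. ∎

Say that a germ $F$ has *response $\sigma$ in direction $e$* if there are a closed ball $B$ about $0$ and nonzero numbers $s_j\to0$, infinitely many of each sign, such that all critical points $y\in B$ of $F(y)-s_j\,e\cdot y$ satisfy
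$$e\cdot y=\sigma s_j+o(|s_j|),$$
uniformly in $y$.

**Lemma 10.** *Let $\tau>0$, and let $F$ and $F'=F-\frac\tau2(e\cdot y)^2$ be germs. Suppose that $F$ has response $\sigma$ in direction $e$.*

- *If $\tau\sigma<1$, then $F'\approx F$.*
- *If $\tau\sigma>1$, then $h(F')=\Sigma h(F)$ and $t\mathcal M(F)\subset\mathcal M(F')$.*

*Proof.* Let $\epsilon$ be the sign of $1-\tau\sigma$. Put
$$G_0=F(y)-s\,e\cdot y+\frac{s^2}{2\tau}=F'(y)+\frac{(s-\tau e\cdot y)^2}{2\tau},\qquad G_1=F(y)+\epsilon s^2.$$
A linear change of coordinates and Lemma 3 give $G_0\approx F'$. At the critical points of $G_0(\cdot,s_j)$ in $B$,
$$\partial_sG_0=(1/\tau-\sigma)s_j+o(|s_j|).$$
So $s_j$ is good for $G_0$ when $j$ is large. Every $s\ne0$ is good for $G_1$. Lemma 9 gives $G_0\approx G_1$, and Lemma 3(a) finishes the proof. ∎

Now let $L\subset\mathbb R^d\times\mathbb R^d$ be any $d$-dimensional subspace. For a symmetric matrix $A$, put $\pi_A(y,w)=w+Ay$, and let $D(A)=\det(\pi_A|_L)$, computed in a fixed basis of $L$. Call $A$ *transverse* to $L$ if $D(A)\ne0$. In that case define the matrix $S_A$ by $S_A\pi_A(y,w)=y$ for $(y,w)\in L$.

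On $L$ we have $\pi_{A+B}=(I+BS_A)\pi_A$. Therefore
$$D(A+B)=D(A)\det(I+BS_A),\qquad S_{A+B}=S_A(I+BS_A)^{-1},\tag{2}$$
the second formula holding when $A+B$ is transverse. Since $L=\{(S_Av,\ v-AS_Av):v\in\mathbb R^d\}$, the subspace $L$ is Lagrangian if and only if $S_A$ is symmetric.

**Proposition 11.** *Let $F$ be Lipschitz near $0$, and put $F_A=F+\frac12Ay\cdot y$. Suppose that for every rational transverse $A$ the following hold: $F_A$ is a germ, $\mathcal M(F_A)\ne\emptyset$, and $F_A$ has response $e\cdot S_Ae$ in every rational direction $e$.*

*(a) If $L$ is Lagrangian, written as in (1), then there are $\mathcal N$ and $P$ such that, for every rational transverse $A$,*
$$h(F_A)=\Sigma^\lambda\mathcal N,\qquad t^\lambda P\in\mathcal M(F_A),\qquad\text{where }\lambda=\operatorname{ind}(A|_T+\mathrm{II}).$$

*(b) If $L$ is not Lagrangian, then $F_A$ is negligible for every rational transverse $A$.*

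*Proof.* Let $A$ and $A'=A-\tau ee^{\mathsf T}$ be transverse, where $A$, $e$ and $\tau>0$ are rational. By (2), $D(A')=D(A)(1-\tau\,e\cdot S_Ae)$. By Lemma 10, $F_{A'}\approx F_A$ if $D(A)$ and $D(A')$ have the same sign. If the signs differ, then
$$h(F_{A'})=\Sigma h(F_A),\qquad t\mathcal M(F_A)\subset\mathcal M(F_{A'}).\tag{3}$$

The matrices $ee^{\mathsf T}$ with $e=e_i$ or $e=e_i+e_j$ $(i<j)$ form a rational basis of the symmetric matrices. So nearby rational matrices are joined by a chain of short rational rank-one moves. It follows that $h(F_A)$ and $\mathcal M(F_A)$ take constant values $h_C$ and $\mathcal M_C$ on the rational points of each component $C$ of $\{D\ne0\}$.

(a) Here $D(A)$ is a nonzero constant times $\det(A|_T+\mathrm{II})$. The components are the sets $C_\lambda$ on which $A|_T+\mathrm{II}$ is nondegenerate of index $\lambda$. For $\lambda<\dim T$, one can pass from $C_\lambda$ to $C_{\lambda+1}$ by subtracting some $\tau ee^{\mathsf T}$. This is an open condition, so the data can be taken rational. By (3), we may take $\mathcal N=h_{C_0}$ and any $P\in\mathcal M_{C_0}$.

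(b) Fix a component $C$ and a matrix $A\in C$. The matrix $S=S_A$ is not symmetric.

We may also assume that $S$ is not antisymmetric. If it is, choose $e$ with $Se\ne0$ and move along $A-\tau ee^{\mathsf T}$. By (2), this keeps $D$ constant and changes $S$ to $S-\tau(Se)(Se)^{\mathsf T}$.

We can therefore choose $e$ with $\sigma=e\cdot Se\ne0$ and $Se\ne S^{\mathsf T}e$. These two vectors have the same nonzero inner product with $e$, so they are linearly independent.

Put $A_*=A-ee^{\mathsf T}/\sigma$. Then $D(A_*)=0$, and the half-open segment from $A$ to $A_*$ lies in $C$. Formula (2) reduces to a $2\times2$ determinant and gives
$$D(A_*+\eta uu^{\mathsf T})=\eta\,\frac{D(A)}\sigma\,(u\cdot Se)(u\cdot S^{\mathsf T}e).\tag{4}$$
Thus $\{D=0\}$ is a smooth hypersurface near $A_*$. One side of it lies in $C$, and the other side lies in a component $C'$ on which $D$ has the opposite sign.

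The quadratic form in $u$ in (4) takes both signs. For small $\eta>0$, the move from $A_*+\eta uu^{\mathsf T}$ to $A_*-\eta uu^{\mathsf T}$ therefore goes from $C$ to $C'$ for one choice of $u$, and from $C'$ to $C$ for another. Perturb both moves to rational ones and apply (3) twice. This gives $t^2\mathcal M_C\subset\mathcal M_C$. Since $\mathcal M_C\neq\emptyset$, it contains multiples of every power of $t$. ∎

## 5. Generic linear perturbations of DC functions

We use two published theorems.

- **Fu–Pokorný–Rataj [FPR, §3].** Let $\psi\ge0$ be DC on an open subset of $\mathbb R^n$. Suppose that its subgradients at points of $\{\psi>0\}$ are bounded away from zero near each point of $\{\psi=0\}$. Then for every $\delta>0$, the set of pairs $(x,\xi/|\xi|)$ with $x$ in the boundary of $\{\psi=0\}$, $\xi\in\partial\psi(x)$ and $|\xi|\ge\delta$ has locally finite $(n-1)$-dimensional upper Minkowski content.
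- **Hovila [Ho, Theorem 4.1].** A measurable, purely $d$-unrectifiable subset of $\mathbb R^{2d}$ of finite $\mathcal H^d$ measure has null orthogonal projection onto almost every Lagrangian subspace.

Let $U$ be bounded and open, let $\Psi$ be DC near $\overline U$, and put
$$\Gamma=\{(x,\xi):x\in\overline U,\ \xi\in\partial\Psi(x)\}.$$
Apply the first theorem to $\psi(x,\zeta)=(\Psi(x)-\zeta)_+$. Its subdifferential at $(x,\Psi(x))$ contains $\partial\Psi(x)\times\{-1\}$. So $\Gamma$ is a Lipschitz image of a compact set of finite $d$-dimensional upper Minkowski content, and hence
$$\Gamma\text{ is covered by at most }Cr^{-d}\text{ balls of radius }r,\qquad 0<r\le1.\tag{5}$$

In particular $\mathcal H^d(\Gamma)<\infty$. Split $\Gamma=\Gamma^r\sqcup\Gamma^u$ into a rectifiable Borel set and a purely unrectifiable Borel set. Put $L_p=\operatorname{Tan}^d(\mathcal H^d\llcorner\Gamma,p)$. Almost every $p\in\Gamma^r$ lies on one of countably many $C^1$ submanifolds of dimension $d$ whose tangent plane at $p$ is $L_p$ [Fe, §3.2].

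**Proposition 12.** *Let $g\in C^2(\mathbb R^d)$. For almost every $v$, the function $\Psi+g-v\cdot x$ has finitely many critical points in $U$, and the following hold at each of them. Here $x$ is the critical point, $F$ is the germ at $x$, and $p=(x,v-\nabla g(x))\in\Gamma$.*

- *(a) $\mathcal M(F)\ne\emptyset$.*
- *(b) $F$ has shells.*
- *(c) If $p\in\Gamma^u$, then $0\in\mathcal M(F)$.*
- *(d) If $p\in\Gamma^r$, then $L_p$ is a $d$-plane, the matrix $A=D^2g(x)$ is transverse to it, and $F$ has response $e\cdot S_Ae$ in every rational direction $e$.*

*Proof.* The map $(x,\xi)\mapsto(x,\xi+\nabla g(x))$ is a $C^1$ diffeomorphism. It carries $\Gamma$, its splitting and its approximate tangent cones to those of the DC function $\Psi+g$. So we may assume $g=0$.

Put $Z(v)=\{x:(x,v)\in\Gamma\}$. By Eilenberg's inequality [Fe, 2.10.25], $\int\#Z(v)\,dv<\infty$. Hence $Z(v)$ is finite for almost every $v$. Below, $B$ ranges over the countably many closed balls in $U$ with rational centre and radius.

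(a) On a neighbourhood of a small $B$, write $\Psi=\alpha-\beta$ with $\alpha$ and $\beta$ strongly convex. Mollify to get $\Psi_j=\alpha_j-\beta_j$. For positive definite matrices $G$ and $H$, simultaneous diagonalization gives $|\det(G-H)|\le\det(G+H)$. (Bounds on such determinants also underlie [PR].) Since $\nabla(\alpha_j+\beta_j)$ is injective, the area formula gives
$$\int\#\{x\in B:\nabla\Psi_j(x)=v\}\,dv=\int_B|\det D^2\Psi_j|\le\big|\nabla(\alpha_j+\beta_j)(B)\big|\le C_B.$$
Apply Sard's theorem and Fatou's lemma. For almost every $v$, there is a subsequence along which $\Psi_j-v\cdot x$ has a bounded number of critical points in $B$, all of them Morse. Given $x\in Z(v)\cap\operatorname{int}B$, restrict to a small ball about $x$ and pass to a further subsequence with constant counting polynomial. Lemma 4 applies.

(b) For $r=1,\frac12,\frac13,\dots$, let $(x_i,v_i)$ be the centres of the balls in (5), and put $n_r(v)=\#\{i:|v-v_i|\le2r\}$. The integrals $\int n_r$ are bounded. By Fatou's lemma, for almost every $v$ there are an integer $n$ and arbitrarily small $r$ with $n_r(v)\le n$.

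For such $r$, the set $\{y\in\overline U:\operatorname{dist}(v,\partial\Psi(y))\le r\}$ is covered by $n$ balls of radius $r$. Each of these balls meets at most one of the $n+1$ shells
$$4^kr\le|y-x|\le2\cdot4^kr,\qquad k=1,\dots,n+1.$$
So some shell meets none of them. This proves (b), with $c=4^{-n-1}$.

(c) Let $W_B$ be the set of $v_0$ such that $v\in\pi_A(\Gamma\cap(B\times\mathbb R^d))$ for all $(v,A)$ near $(v_0,0)$, with $A$ symmetric. This set is open. Put $n_B(v)=\#\{x\in B:(x,v)\in\Gamma^r\}$. We claim that $n_B\ge1$ almost everywhere on $W_B$.

Up to a linear isomorphism, $\pi_A$ is the orthogonal projection onto $\{(Aw,w):w\in\mathbb R^d\}$. These subspaces form a chart of the Lagrangian Grassmannian. By Hovila's theorem, there are $A_j\to0$ with $|\pi_{A_j}(\Gamma^u)|=0$.

Let $J_A(p)$ be the Jacobian of $\pi_A|_{L_p}$. For a small closed ball $V$ centred in $W_B$ and for large $j$, the area formula gives
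$$|V|\le\int_{\Gamma^r\cap(B\times\mathbb R^d)}1_V(\pi_{A_j}p)\,J_{A_j}(p)\,d\mathcal H^d(p).$$
The integrands are uniformly bounded, and $1_V$ is upper semicontinuous. The reverse Fatou lemma and the area formula for $\pi_0$ give $|V|\le\int_Vn_B$. The claim follows by Lebesgue differentiation.

Now let $v$ avoid the exceptional sets for all $B$, and let $(x,v)\in\Gamma^u$ with $x\in U$. Choose $B$ with $x\in\operatorname{int}B$ and $Z(v)\cap B=\{x\}$. Then $n_B(v)=0$, so $v\notin W_B$. Hence there are $v_j\to v$ and $A_j'\to0$ such that $\Psi(y)+\frac12A_j'y\cdot y-v_j\cdot y$ has no critical point in $B$. Apply Lemma 4 with $P=0$.

(d) By the area formula, the set of $p\in\Gamma^r$ at which $L_p$ is not a $d$-plane mapped isomorphically by $\pi_0$ has null image under $\pi_0$. So, apart from a set with null image, each $p\in\Gamma^r$ lies on one of countably many $C^1$ graphs $\{(\gamma_i(v),v)\}$ whose tangent plane at $p$ is $L_p$. At such a point $D\gamma_i(v)=S_0$.

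Put $E_{i,B}=\{v:Z(v)\cap B=\{\gamma_i(v)\}\}$. This set is Borel: it is a relatively closed subset of the domain of $\gamma_i$, minus the projection of a $\sigma$-compact set. By Fubini's theorem and the one-dimensional density theorem, almost every $v\in E_{i,B}$ has the following property. For every rational $e$, there are arbitrarily small $s$ of both signs with $v+se\in E_{i,B}$.

For these $s$, the only critical point in $B$ of $\Psi(y)-(v+se)\cdot y$ is
$$\gamma_i(v+se)=\gamma_i(v)+sS_0e+o(s).$$
This is the required response. Since $Z(v)$ is finite, each remaining $(x,v)\in\Gamma^r$ with $x\in U$ is covered by some pair $(i,B)$ with $x\in\operatorname{int}B$. ∎

## 6. Proof of Theorem 1

Let $\Gamma_K$ be the graph from §5 for $\Psi=K\varphi$, where $K$ is a positive integer. Since $N\cap\{|\xi|\le K\}\subset\Gamma_K$, the closed set $N$ has locally finite $\mathcal H^d$ measure.

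**Step 1: choice of the normal data.** Let $p=(x,\xi)\in N$ be regular. Call $(\mathcal N,P)$ a *normal datum* at $p$ if
$$h_X(g,x)=\Sigma^\lambda\mathcal N\qquad\text{and}\qquad t^\lambda P\in\mathcal M_X(g,x)$$
whenever $g$ is firm at $x$, satisfies $\nabla g(x)=-\xi$, and has nondegenerate Hessian $D^2g(x)|_T+\mathrm{II}$ of index $\lambda$.

For $a>0$, the dilation $(x,\xi)\mapsto(x,a\xi)$ preserves $N$, regularity and $T$, and it multiplies $\mathrm{II}$ by $a$. By the remark after Lemma 8, it preserves the set of normal data.

For each dilation orbit of regular points, choose a normal datum $(\mathcal N_p,P_p)$ if there is one. Otherwise take the trivial homotopy type and $P_p=0$. This choice does not involve $f_0$.

**Step 2: a null set of covectors.** For each $K$, there is an $\mathcal H^d$-null set $E_K\subset\Gamma_K$ such that every $p=(x,\xi)\in(N\cap\Gamma_K)\setminus E_K$ has the following properties.

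- (α) If $p\in\Gamma_K^u$, then $p$ is not regular.
- (β) If $p\in\Gamma_K^r$, then $N$ and $\Gamma_K$ have the same approximate tangent cone $L_p$, and it is a $d$-plane.
- (γ) If $p\in\Gamma_K^r$, then the function $y\mapsto K\varphi(x+y)-\xi\cdot y$ and the plane $L_p$ satisfy the hypotheses of Proposition 11.

Property (α) holds because a purely unrectifiable set of finite measure has an approximate tangent plane almost nowhere [Ma, Chapter 15]. Property (β) follows from the density theorem.

For (γ), apply Proposition 12 with $g=\frac12Ax\cdot x$ for each rational symmetric $A$. It excludes a null set $V_A$ of vectors $v$. Consider the points $p\in\Gamma_K^r$ at which $A$ is transverse to $L_p$ and $\pi_A(p)\in V_A$. At these points $J_A(p)>0$, so by the area formula they form an $\mathcal H^d$-null set. Take the union over all $A$.

**Step 3: identification of the local data.** Let $p=(x,\xi)\in(N\cap\Gamma^r_K)\setminus E_K$, with $K>|\xi|$. Let $F_A$ be the germs given by (γ). Suppose that $g$ is firm at $x$, that $\nabla g(x)=-\xi$, and that $D^2g(x)$ is transverse to $L_p$. If $L_p$ is Lagrangian, this last condition says exactly that the Hessian is nondegenerate.

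By Lemma 5, the germ of $g+K\varphi$ at $x$ is $\approx F_A$ for every rational $A$ close enough to $D^2g(x)$. Proposition 11 now gives two conclusions.

- If $p$ is regular, then a normal datum at $p$ exists. So $(\mathcal N_p,P_p)$ is one.
- If $p$ is not regular, then $g+K\varphi$ is negligible at $x$.

**Step 4: conclusion.** Fix $f_0$. Choose $v$ such that, for every integer $K\ge1$, the conclusions of Proposition 12 hold for $\Psi=K\varphi$ and $g=f_0$, and
$$v\notin\{\xi+\nabla f_0(x):(x,\xi)\in E_K\}.$$
This excludes only a null set. Put $f=f_0-v\cdot x$. Take an integer $K>\max_{\overline U}|\nabla f|$ as in Lemma 7, and let $F=f+K\varphi$.

The function $F$ has finitely many critical points. They lie in $X$ and include those of $f|_X$. Let $x$ be one of them, and put $p=(x,\xi)=(x,-\nabla f(x))$. The point $x$ is critical for $f+K'\varphi$ for every integer $K'\ge K$. So $f$ is firm at $x$, by Proposition 12(b). There are four cases.

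- **$p\notin N$.** Then $\xi\ne0$, and $x$ is not critical for $f+|\xi|\varphi$. By Lemma 8, $0\in\mathcal M_X(f,x)$, so $F$ is negligible at $x$.
- **$p\in N\cap\Gamma_K^u$.** Then $p$ is not regular, and $F$ is negligible at $x$ by Proposition 12(c).
- **$p\in N\cap\Gamma_K^r$ and $p$ is not regular.** Then $F$ is negligible at $x$, by Proposition 12(d) and Step 3.
- **$p\in N\cap\Gamma_K^r$ and $p$ is regular.** The Hessian is nondegenerate by Proposition 12(d). By Step 3, the germ of $F$ at $x$ has Conley index $\Sigma^{\lambda(x)}\mathcal N_p$ and admits the polynomial $t^{\lambda(x)}P_p$.

This proves assertion 1. Assertions 2 and 3 follow from Lemmas 6 and 7, with the critical values of $F$ as the finite exceptional set. Levels above $\max_Xf$ need no separate argument, since there $X_c=X$. ∎

## 7. Proof of Theorem 2

If $X=\{(z,\zeta):\zeta\ge u(z)\}$ locally, then its Clarke normal cone at $(z,u(z))$ is $\mathbb R_{\ge0}\,(\partial u(z)\times\{-1\})$ [Cl]. So $N^C$ is closed, and its fibres are convex cones containing no line.

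**Step 1: coordinates.** Let $x=0$ be a boundary critical point, and assume $f(0)=0$. Then $\partial_\zeta f(0)>0$, so $(z,f)$ is a $C^2$ coordinate system near $0$. In these coordinates $X$ is the epigraph of $w(z)=f(z,u(z))$. Since $f$ is $C^2$ and increasing in $\zeta$, the function $w$ is semiconvex if $u$ is semiconvex, and semiconcave if $u$ is semiconcave.

The cotangent lift of the coordinate change is $C^1$, preserves fibres, and has symplectic derivative. It carries $N^C$ and the graph of $-\nabla f$ to the corresponding objects in the new coordinates. It therefore preserves nondegeneracy, $\lambda$ and $m$. From now on, $f=\zeta$ and $X=\{\zeta\ge w(z)\}$ near $0$.

Near $p=(0,0;0,-1)$ we have
$$N^C=\{(z,w(z);aq,-a):q\in\partial w(z),\ a>0\}.$$
Its Lagrangian tangent space $L$ contains $(0,0;0,1)$. Hence the $\zeta$-component vanishes on $L$, and $L=L'\oplus\mathbb R(0,0;0,1)$, where $L'$ is Lagrangian in the variables $(z,q)$. Since $w$ is Lipschitz, $L'$ contains the tangent cone of the graph of $\partial w$ at $(0,0)$.

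Nondegeneracy means that $L'=\{(Sq,q)\}$ for a symmetric matrix $S$. The Hessian is the form $(Sq,Sq')\mapsto q\cdot Sq'$ on the image of $S$. So $S$ has index $\lambda$ and nullity $m$, and
$$z=Sq+o(|q|)\qquad\text{for } q\in\partial w(z),\ (z,q)\to0.\tag{6}$$
In particular, $0$ is an isolated critical point of $w$, and therefore of $f|_X$. The critical set of $f|_X$ is thus compact and discrete, hence finite.

**Step 2: approximating $w$.** Let $k$ be the cell dimension stated in the theorem. We construct $w_j\Rightarrow w$ on a fixed ball such that the only critical point of $w_j$ is a Morse point of index $k$.

*Case (i).* Here $S$ is invertible. By (6), $0$ is isolated in the convex set $\partial w(0)$, so $\partial w(0)=\{0\}$. Since $\partial w$ has closed graph, (6) then gives $q=S^{-1}z+o(|z|)$ for all $q\in\partial w(z)$.

Put $Q(z)=\frac12z\cdot S^{-1}z$. Then $w-Q=o(|z|^2)$. Let $\chi$ be a cutoff equal to 1 near $0$, and put
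$$w_j=w+\chi(jz)(Q-w).$$
The subgradients of $w_j$ equal $S^{-1}z+o(|z|)$ as $z\to0$, uniformly in $j$. So for large $j$ these functions have the required properties.

*Cases (ii) and (iii).* We use the Moreau envelopes [RW], which play the role of the parallel sets in [Fu, Co]. They are, respectively,
$$w^r(z)=\min_{z'}\Big(w(z')+\frac{|z-z'|^2}{2r}\Big),\qquad w^r(z)=\max_{z'}\Big(w(z')-\frac{|z-z'|^2}{2r}\Big),$$
where $z'$ ranges over a fixed small closed ball.

For small $r$, and for $z$ in a fixed smaller ball, the optimization problem is strictly convex or strictly concave and has an interior optimizer. So $w^r$ is $C^1$, and $\nabla w^r(z)=q$ if and only if $q\in\partial w(z\mp rq)$. Here the upper sign refers to case (ii).

It follows that $w^r\Rightarrow w$, that $0$ is the only critical point of $w^r$, and that $w^r$ satisfies (6) with $S\pm rI$ in place of $S$. For small $r$ this matrix is invertible. Its index is $\lambda$ in case (ii) and $\lambda+m$ in case (iii). Apply case (i) to each $w^r$ and take a diagonal sequence.

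**Step 3: an aura.** Cover $X$ by finitely many epigraph charts and the interior of $X$. Use the function $(u(z)-\zeta)_+$ in each chart and the function $0$ on the interior. Patch these functions with a smooth partition of unity, chosen so that near each boundary critical point only the function $(w(z)-\zeta)_+$ from Step 1 occurs. Call the result $\varphi$.

The local functions vanish on $X$, so the product rule gives $\partial\varphi(y)\subset N^C_y$ for $y\in X$. As points outside $X$ tend to $y\in\partial X$, every limit of subgradients of $\varphi$ is a convex combination of nonzero vectors of $N^C_y$. Such a combination is nonzero, because the cone contains no line. So a multiple of $\varphi$ is an aura on a small neighbourhood of $X$. Every critical point of the function $F$ from Lemma 7 is then critical for $f|_X$.

**Step 4: one cell.** At an interior critical point, $F=f$ has a Morse point of index $\lambda$. Near a boundary critical point,
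$$F=w(z)+\kappa(\zeta-w(z)),\qquad\kappa(s)=\max\{s,(1-K')s\},$$
where $K'>1$ if $K$ is large. Put
$$\kappa_j(s)=\tfrac1j\log\big(e^{js}+e^{j(1-K')s}\big),\qquad F_j=w_j(z)+\kappa_j(\zeta-w_j(z)).$$
The subgradients of $F_j$ have the form $((1-\kappa_j')q,\kappa_j')$ with $q\in\partial w_j(z)$. On the graph of $w$,
$$\partial F=\{((1-s)q,s):q\in\partial w(z),\ 1-K'\le s\le1\}.$$
Away from $0$, the derivatives $\kappa_j'$ converge locally uniformly to $\kappa'$. Hence $F_j\Rightarrow F$.

Each $\kappa_j$ has a single critical point, a nondegenerate minimum that tends to $0$. So for large $j$, the function $F_j$ has a single critical point near $0$, and it is a Morse point of index $k$. Lemma 4 gives $t^k\in\mathcal M(F)$. Lemmas 6 and 7 complete the proof. ∎

## References

- [CC] D. Cohen-Steiner, A. Commaret, *Continuity of the normal cycle with respect to $C^0$ topologies*, arXiv:2609.05732.
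- [Cl] F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.
- [Cn] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, AMS, 1978.
- [Co] A. Commaret, *Generalized Morse theory for tubular neighborhoods*, arXiv:2401.04034.
- [Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.
- [FPR] J. H. G. Fu, D. Pokorný, J. Rataj, *Kinematic formulas for sets defined by differences of convex functions*, Adv. Math. 311 (2017), 796–832.
- [Fu] J. H. G. Fu, *Curvature measures and generalized Morse theory*, J. Differential Geom. 30 (1989), 619–642.
- [GM] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
- [Ho] R. Hovila, *Transversality of isotropic projections, unrectifiability, and Heisenberg groups*, Rev. Mat. Iberoam. 30 (2014), 463–476.
- [Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
- [Mi] J. Milnor, *Morse Theory*, Princeton University Press, 1963.
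- [PR] D. Pokorný, J. Rataj, *Normal cycles and curvature measures of sets with d.c. boundary*, Adv. Math. 248 (2013), 963–985.
- [RW] R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
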